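\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{que}{Question}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Representation zeta functions need not vanish at $-2$]{The
  representation zeta function of an infinite FAb profinite group need
  not vanish at $-2$}
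\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Gonz\'alez-S\'anchez, Jaikin-Zapirain and Klopsch proved that the
  representation zeta function $\zeta_G(s)$ of an infinite FAb
  virtually pro-$p$ group $G$ vanishes at $s=-2$, provided that it is
  rational.  They asked whether meromorphic continuation alone forces
  this zero, for arbitrary profinite groups.  For virtually pro-$p$
  groups we prove that continuation to the closed half-plane
  $\re s \geq 0$ suffices.

  In general the answer is negative, and the conjecture of Kurokawa
  and Ochiai on compact groups is false: there are $2$-generated FAb
  profinite groups whose zeta functions are given by a closed formula,
  are meromorphic on $\C$ and do not vanish at~$-2$.  In fact, for
  every abscissa of convergence $\alpha>0$, one can prescribe the
  values at all negative integers, or all zeros and poles to the left
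  of~$\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group that has a finite number $r_n(G)$ of
continuous irreducible complex characters of each degree $n \in \N$.
Among finitely generated profinite groups, this property singles out
the \emph{FAb} groups, those whose open subgroups all have finite
abelianisation.  Writing $\Irr(G)$ for the set of all these
characters, one forms the \emph{representation zeta function}
\[
  \zeta_G(s) = \sum_{n=1}^\infty r_n(G)\, n^{-s}
  = \sum_{\chi \in \Irr(G)} \chi(1)^{-s}.
\]
We say that $G$ has \emph{polynomial representation growth} if this
series converges on some right half-plane.  The symbol $\zeta_G(s)$
then also stands for a meromorphic continuation, when one exists.

A finite group satisfies $\zeta_G(-2) = \lvert G \rvert$.  For
infinite groups, Gonz\'alez-S\'anchez, Jaikin-Zapirain and Klopsch
found a very different behaviour.  Following them, call $\zeta_G(s)$
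\emph{rational with respect to a prime $p$} if
\begin{equation} \label{equ:rational}
  \zeta_G(s) = \sum_{i=1}^k m_i^{-s} F_i(p^{-s})
\end{equation}
for some $m_1, \dots, m_k \in \N$ and $F_1, \dots, F_k \in \Q(t)$.
Their main result \cite[Theorem~1]{GJK14} says that $\zeta_G(-2)=0$
whenever $G$ is an infinite FAb virtually pro-$p$ group with rational
zeta function.  FAb compact $p$-adic Lie groups have rational zeta
functions, by work of Jaikin-Zapirain~\cite{JZ06} for $p \geq 3$ and of
Stasinski and Zordan~\cite{SZ20} for all~$p$.  On the archimedean
side, Au~\cite{Au24} proved the vanishing at $-2$ for compact simply
connected Lie groups.  Kurokawa and Ochiai~\cite{KO13} conjectured
that $\zeta_G(-2)=0$ for every infinite compact group.  Likewise,
\cite[Question~2]{GJK14} asks whether $\zeta_G(-2)=0$ for every
infinite FAb profinite group whose zeta function can be continued
meromorphically to~$-2$.

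In this paper we settle the conjecture and the question.  On the
positive side, the rationality hypothesis in \cite[Theorem~1]{GJK14}
can be replaced by a purely analytic one.

\begin{teo} \label{thm:pro-p}
  Let $G$ be an infinite profinite group with polynomial
  representation growth.  Suppose that $G$ is virtually pro-$p$ or,
  more generally, that the $p'$-parts of its character degrees are
  bounded.  If $\zeta_G(s)$ extends meromorphically to an open set
  containing the half-plane $\re s \geq 0$, then $\zeta_G(s)$ is
  rational with respect to~$p$, and $\zeta_G(-2)=0$.
\end{teo}

Without a restriction on the structure of the group the zero
disappears.  We write $\zeta(s)$ for the Riemann zeta function.

\begin{teo} \label{thm:example}
  For every sufficiently large $N \in \N$ there is an infinite
  $2$-generated FAb profinite group $G$, a Cartesian product of finite
  alternating groups, such that
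  \[
    \zeta_G(s) = \Bigl( 1 + \sum_{n=1}^{N-1} n^{2-s} - \zeta(s-2)
    \Bigr)^{-1}.
  \]
  In particular, $\zeta_G(s)$ is meromorphic on $\C$ and
  $\zeta_G(-2) = \bigl( 1 + \sum_{n=1}^{N-1} n^4 \bigr)^{-1} \neq 0$.
\end{teo}

One might hope to rescue the conjecture by allowing only one pole, by
bounding the representation growth, or by looking for the zero
elsewhere.  Our main result rules out all of these.

\begin{teo} \label{thm:main}
  Let $\alpha > 0$.  Let $\varphi$ be a meromorphic function on $\C$
  that has a pole at $\alpha$, has no other pole or zero in the
  half-plane $\re s \geq \alpha$, and is positive on
  $(\alpha,\infty)$.  Then there are an infinite $2$-generated FAb
  profinite group $G$ and an entire function $h$ such that
  $\zeta_G(s)$ has abscissa of convergence $\alpha$ and
  \[
    \zeta_G(s) = \varphi(s) \exp(h(s)).
  \]
  The values $h(0), h(-1), h(-2), \dots$ can be prescribed arbitrarily
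  in $\R$, and $G$ can be taken to be a Cartesian product of finite
  alternating groups.
\end{teo}

\begin{cor} \label{cor:main}
  Let $\alpha>0$.  Each of the following can be achieved by an
  infinite $2$-generated FAb profinite group $G$ such that
  $\zeta_G(s)$ has abscissa of convergence $\alpha$, is meromorphic on
  $\C$ and has a simple pole at~$\alpha$.
  \begin{enumerate}
  \item[(i)] There is no other pole, and
    $\zeta_G(0), \zeta_G(-1), \zeta_G(-2), \dots$ is any given
    sequence of real numbers.
  \item[(ii)] The remaining zeros and poles, with their
    multiplicities, form any given divisor on $\C$ that is supported
    in $\re s < \alpha$ and invariant under complex conjugation.
  \end{enumerate}
\end{cor}

Here the support of a divisor is a subset without accumulation points
in~$\C$.  Thus $\zeta_G(s)$ may have a pole of any order at $-2$, or
it may have no zeros at all.

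\begin{rem}
  Theorem~\ref{thm:pro-p} applies to compact
  $\F_p[\![t]\!]$-analytic groups with polynomial representation
  growth, a test case proposed in~\cite{GJK14}.  We do not prove that
  their zeta functions can be continued.  The theorem shows that
  continuation to $\re s \geq 0$ is equivalent to rationality; for the
  rationality problem see \cite[Problem~6.2]{LL08} and~\cite{SZ20}.
\end{rem}

\begin{rem}
  Kassabov and Nikolov~\cite{KN06} proved that every topologically
  finitely generated Cartesian product of alternating groups is the
  profinite completion of a finitely generated residually finite
  group.  This applies to the groups in Theorems~\ref{thm:example}
  and~\ref{thm:main}.
\end{rem}

Section~\ref{sec:proofs} contains the proofs, and
Section~\ref{sec:open} records what remains open.
Theorem~\ref{thm:pro-p} combines a classical rationality criterion of
Borel, familiar from Dwork's work~\cite{Dw60}, with the $p$-adic limit
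argument of~\cite{GJK14}.  The other two theorems rest on the fact
that the logarithm of the zeta function of $\Alt(n+1)$ is $n^{-s}$
plus a small error.  Hence the multiplicities of the factors in a
product of alternating groups control the logarithm of its zeta
function.

Such products were used in~\cite{KN06} to realise every positive
abscissa of convergence; see also the recent work of Klopsch, Piccolo
and Sp\"ath~\cite{KPS26}.  Theorem~\ref{thm:main} is modelled on a
theorem of Andersson about Helson zeta functions
\cite[Theorem~2]{An24}, which extends results of Seip~\cite{Se19} and
of Bochkov and Romanov~\cite{BR21}.  We borrow from~\cite{An24} the
use of Arakelian's theorem, and the principle that cancellation of
ever higher order produces an entire error term.  Our way of rounding
real multiplicities to integers is a form of high-order sigma-delta
quantisation; compare~\cite{DD03}.

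\section{The proofs} \label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:pro-p}]
  If $G$ has an open normal pro-$p$ subgroup of index $m$, then every
  character degree is a power of $p$ times a divisor of~$m$.  So in
  either case the $p'$-parts of the degrees take finitely many
  distinct values $m_1, \dots, m_k$.  Equation \eqref{equ:rational}
  holds, for large $\re s$, with the power series
  \[
    F_i(t) = \sum_{j \geq 0} r_{m_i p^j}(G)\, t^j \in \Z[\![t]\!],
  \]
  which have positive radius of convergence.  We show that they are
  rational.

  Put $\tau = 2\pi\ii/\log p$ and $\omega_i = m_i^{-\tau}$.  The
  numbers $\omega_i$ are distinct, because $\omega_i = \omega_l$ means
  that $m_i/m_l$ is an integral power of~$p$.  For large $\re s$ we
  have
  \[
    \zeta_G(s+j\tau) = \sum_{i=1}^k \omega_i^{\,j}\, m_i^{-s}
    F_i(p^{-s}) \qquad (0 \leq j < k).
  \]
  Inverting the Vandermonde matrix, we find constants $c_{ij}$ with
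  \begin{equation} \label{equ:separate}
    F_i(p^{-s}) = m_i^{s} \sum_{j=0}^{k-1} c_{ij}\, \zeta_G(s+j\tau).
  \end{equation}
  By hypothesis and compactness, there is $\delta>0$ such that the
  right hand side is meromorphic on the half-strip
  $\Sigma = \{ s \mid \re s > -\delta,\ \lvert \im s \rvert < \lvert
  \tau \rvert \}$.  By the identity theorem it takes the same values
  at $s$ and $s+\tau$ whenever both lie in~$\Sigma$.  It therefore
  defines a meromorphic function of $t = p^{-s}$ on
  $0 < \lvert t \rvert < p^\delta$, which agrees with $F_i$ near~$0$.
  Borel's theorem~\cite{Bo94} states that a power series with integer
  coefficients which extends meromorphically to a disc of radius
  greater than $1$ about the origin is rational.  Hence
  $F_i \in \Q(t)$.

  The rest is the argument of~\cite{GJK14}.  By Fatou's
  lemma~\cite{Fa06} on rational power series over $\Z$, we can write
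  $F_i = P_i/Q_i$ with $P_i, Q_i \in \Z[t]$ and $Q_i(0)=1$.  Then
  $Q_i(p^2) \equiv 1 \pmod p$, so $\zeta_G(-2)$ is a rational number.
  Evaluating the identities $Q_iF_i = P_i$ at $t=p^2$ in $\Z_p$, we
  see that it equals the $p$-adically convergent sum
  $\sum_\chi \chi(1)^2$.  Let $j \in \N$.  Only finitely many
  $\chi \in \Irr(G)$ satisfy $p^j \nmid \chi(1)$, and so, as $G$ is
  infinite, some $\chi_0$ satisfies $p^j \mid \chi_0(1)$.  Choose an
  open normal subgroup $K$ in the kernel of $\chi_0$ and of all those
  finitely many~$\chi$.  Then
  \[
    \zeta_G(-2) \equiv \sum_{\chi \in \Irr(G/K)} \chi(1)^2
    = \lvert G:K \rvert \equiv 0 \pmod{p^j \Z_p},
  \]
  because $\chi_0(1)$ divides $\lvert G:K \rvert$.  Since $j$ is
  arbitrary, $\zeta_G(-2)=0$.
\end{proof}

We turn to the constructions.  Put $T_n = \Alt(n+1)$.  For a formal
Dirichlet series $F = \sum_n a_n n^{-s}$ and $\sigma>0$, let
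$\lVert F \rVert_\sigma = \sum_n \lvert a_n \rvert n^{-\sigma}$; this
norm is submultiplicative.  If $a_1=1$, then $\log F$ denotes the
formal Dirichlet series $\sum_{j \geq 1} (-1)^{j-1}(F-1)^j/j$.

\begin{lem} \label{lem:alt}
  Let $\sigma>0$.  For all sufficiently large $n$,
  \[
    \log \zeta_{T_n}(s) = n^{-s} + \sum_{l>n} b_{n,l}\, l^{-s},
    \qquad \text{where} \quad
    \sum_{l>n} \lvert b_{n,l} \rvert\, l^{-\sigma} \leq
    n^{-7\sigma/4}.
  \]
\end{lem}

\begin{proof}
  We use two known facts.  First, for $m \geq 9$ every irreducible
  character of $\Sym(m)$, other than the two of degree $1$ and the two
  of degree $m-1$, has degree at least $m(m-3)/2$; see~\cite{Ra77}.
  On restriction to $\Alt(m)$ a character splits into at most two
  constituents, of equal degree.  So for $n \geq 8$ we have
  $\zeta_{T_n}(s) = 1 + n^{-s} + B_n(s)$, where $B_n$ only involves
  degrees that are at least $(n+1)(n-2)/4 \geq n^2/5 > n$.  Second,
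  $\zeta_{\Alt(m)}(x) = 1 + O(m^{-x})$ as $m \to \infty$, for every
  fixed $x>0$; see \cite[Corollary~2.7]{LS04}.  Therefore
  \[
    \lVert B_n \rVert_\sigma \leq (n^2/5)^{-15\sigma/16}\,
    \zeta_{T_n}(\sigma/16) = O(n^{-15\sigma/8}).
  \]
  The powers $(n^{-s}+B_n)^j$ with $j \geq 2$ only involve terms
  $l^{-s}$ with $l \geq n^2$, and their total contribution to the
  logarithm has norm $O(n^{-2\sigma})$.  As $15/8 > 7/4$, the claim
  follows.
\end{proof}

\begin{lem} \label{lem:product}
  Let $b>0$ and let $N$ be sufficiently large in terms of~$b$.  For
  any integers $\mu_n$ with $0 \leq \mu_n \leq n^b$, the profinite
  group $G = \prod_{n \geq N} T_n^{\,\mu_n}$ is FAb and $2$-generated,
  and $\zeta_G = \prod_{n \geq N} \zeta_{T_n}^{\,\mu_n}$ as formal
  Dirichlet series.
\end{lem}

\begin{proof}
  The irreducible characters of $G$ are the products of irreducible
  characters of the simple factors, almost all of them trivial.  This
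  gives the formula.  Every open subgroup contains a product of all
  but finitely many simple factors, which is open and topologically
  perfect.  Hence $G$ is FAb.

  By Hall~\cite{Ha36}, a power $T^\mu$ of a non-abelian finite simple
  group is $2$-generated if $\mu \lvert \Aut(T) \rvert$ does not
  exceed the number of generating pairs of~$T$.  By
  Dixon~\cite{Di69}, the proportion of generating pairs in $T_n$ tends
  to~$1$.  Thus, for large $n$, the group $T_n^{\,\mu}$ is
  $2$-generated whenever $\mu \leq \lvert T_n \rvert/4$, and in
  particular whenever $\mu \leq n^b$.  The groups $T_n^{\,\mu_n}$ for
  different $n$ have no composition factors in common, so generating
  pairs of these groups combine to a pair that generates $G$
  topologically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  Put $D(s) = \sum_{n \geq N} n^{2-s}$ and $Z = (1-D)^{-1}$.  Then $Z$
  is a Dirichlet series with non-negative integer coefficients,
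  infinitely many of them non-zero, and
  \[
    \log Z = \sum_{j \geq 1} D^j/j = \sum_{n \geq N} \ell_n n^{-s}
    \qquad \text{with} \quad \ell_n \geq n^2.
  \]
  We take $N$ so large that Lemma~\ref{lem:alt} holds for $\sigma=2$
  and all $n \geq N$, that Lemma~\ref{lem:product} holds for $b=7/2$,
  and that
  \begin{equation} \label{equ:small}
    \sum_{n \geq N} \ell_n n^{-7/2}
    = -\log \Bigl( 1 - \sum_{n \geq N} n^{-3/2} \Bigr) \leq \frac12.
  \end{equation}
  Define numbers $\mu_l$, for $l \geq N$, recursively by
  \begin{equation} \label{equ:mu}
    \mu_l = \ell_l - \sum_{N \leq n < l} \mu_n b_{n,l}.
  \end{equation}
  We claim that $\mu_l$ is an integer and $0 \leq \mu_l \leq 2\ell_l$.
  Suppose that this holds for all smaller indices.  The Dirichlet
  series $Z_l = Z \prod_{N \leq n<l} \zeta_{T_n}^{-\mu_n}$ has integer
  coefficients.  By \eqref{equ:mu}, its logarithm is $\mu_l l^{-s}$
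  plus terms $n^{-s}$ with $n>l$.  So $\mu_l$ is the coefficient of
  $l^{-s}$ in $Z_l$, and is an integer.  Furthermore,
  Lemma~\ref{lem:alt} gives $\lvert b_{n,l} \rvert \leq l^2 n^{-7/2}$,
  and \eqref{equ:small} yields
  \[
    \lvert \mu_l - \ell_l \rvert \leq 2 l^2 \sum_{n \geq N} \ell_n
    n^{-7/2} \leq l^2 \leq \ell_l.
  \]
  This proves the claim.

  By \eqref{equ:small} we have $\mu_n \leq 2\ell_n \leq n^{7/2}$, so
  $G = \prod_{n \geq N} T_n^{\,\mu_n}$ is FAb and $2$-generated.
  Equation \eqref{equ:mu} says that $\log \zeta_G = \log Z$.  Hence
  $\zeta_G = Z$; this series converges for $\re s \geq 7/2$, and $G$
  is infinite.  Finally,
  $D(s) = \zeta(s-2) - \sum_{n<N} n^{2-s}$ and $\zeta(-4)=0$.
\end{proof}

For Theorem~\ref{thm:main} we can no longer match coefficients
exactly.  Instead we work modulo entire functions.  The basic step
replaces a term $u^{-w}$, for real $u \geq 1$, by a combination of
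terms $j^{-w}$ with integers $j$ slightly larger than~$u$.

\begin{lem} \label{lem:interpolate}
  For every real $u \geq 1$ and every integer $k \geq 0$ there are
  real numbers $\beta_{u,k}(j)$, $j \in \N$, which depend measurably
  on $u$, vanish unless $u < j \leq u+k$, and satisfy
  $\sum_j \lvert \beta_{u,k}(j) \rvert \leq 2^k-1$, such that the
  entire function
  \[
    \eps_{u,k}(w) = u^{-w} - \sum\nolimits_j \beta_{u,k}(j)\, j^{-w}
  \]
  has the following properties.
  \begin{enumerate}
  \item[(i)] $\eps_{u,k}(-e) = 0$ for all integers $e$ with
    $0 \leq e < k$.
  \item[(ii)] $\eps_{u,k}(-k) = (-1)^k k!$ if $u$ is an integer.
  \item[(iii)] $\lvert \eps_{u,k}(w) \rvert \leq (2k)^k\, u^{\lvert w
      \rvert - k}$ for $\lvert w \rvert \leq k$, where $0^0=1$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Put $x_i = \lfloor u \rfloor + i$, and let $\Delta$ be the forward
  difference operator.  The polynomial of degree less than $k$ that
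  interpolates a function $F$ at $x_1, \dots, x_k$ takes at $u$ the
  value
  \[
    \sum_{i=0}^{k-1} \binom{u-x_1}{i} \Delta^i F(x_1)
    = \sum\nolimits_j \beta_{u,k}(j) F(j);
  \]
  this defines the $\beta_{u,k}(j)$.  As $-1 \leq u-x_1 < 0$, the
  binomial coefficients have absolute value at most~$1$, whence
  $\sum_j \lvert \beta_{u,k}(j) \rvert \leq \sum_{i<k} 2^i$.  The
  interpolation error at $u$ is
  $F[u,x_1,\dots,x_k] \prod_{i=1}^k (u-x_i)$.  The product has
  absolute value at most~$k!$.  By the Hermite--Genocchi formula, the
  divided difference has absolute value at most
  $\sup_{[u,u+k]} \lvert F^{(k)} \rvert / k!$.  Taking
  $F(x) = x^{-w}$ gives all three assertions.
\end{proof}

By a \emph{measure} we mean a locally finite real signed Borel measure
$\lambda$ on $[1,\infty)$, and $\delta_u$ is the unit mass at~$u$.  We
write
\[
  \lVert \lambda \rVert_\sigma = \int u^{-\sigma}\, d\lvert \lambda
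  \rvert(u), \qquad \widehat\lambda(w) = \int u^{-w}\, d\lambda(u).
\]
Call a function $k \colon [1,\infty) \to \N \cup \{0\}$ a \emph{gauge}
if it is non-decreasing and unbounded and $2^{k(u)} \leq u$ for
all~$u$.  Given a gauge, we put
\[
  \lambda^*(j) = \int \beta_{u,k(u)}(j)\, d\lambda(u) \qquad (j \in
  \N).
\]
The number $\lambda^*(j)$ depends only on the restriction of $\lambda$
to $[1,j)$, and
\begin{equation} \label{equ:local}
  \lvert \lambda^*(j) \rvert \leq 2^{k(j)}\, \lvert \lambda \rvert
  \bigl( [j-k(j),j) \bigr).
\end{equation}

\begin{lem} \label{lem:sweep}
  Fix a gauge $k$ and suppose that
  $\lVert \lambda \rVert_\sigma < \infty$ for some $\sigma>0$.  Then
  $R_\lambda(w) = \int \eps_{u,k(u)}(w)\, d\lambda(u)$ is entire, and
  \[
    \sum\nolimits_j \lambda^*(j)\, j^{-w} = \widehat\lambda(w) -
    R_\lambda(w) \qquad \text{for $\re w \geq \sigma+1$.}
  \]
\end{lem}

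\begin{proof}
  Let $\lvert w \rvert \leq \rho$.  For all $u$ that are large in
  terms of $\rho$ and $\sigma$, we have $k(u) \geq 2\rho+2\sigma$ and
  $2k(u) \leq u^{1/2}$.  Lemma~\ref{lem:interpolate}(iii) then gives
  $\lvert \eps_{u,k(u)}(w) \rvert \leq u^{\rho-k(u)/2} \leq
  u^{-\sigma}$.  So the integral converges locally uniformly on~$\C$.
  The formula follows from Fubini's theorem, because
  $\sum_j \lvert \beta_{u,k(u)}(j)\, j^{-w} \rvert \leq u^{1-\re w}
  \leq u^{-\sigma}$.
\end{proof}

The next proposition provides real multiplicities.  The first
paragraph of its proof follows \cite[Lemma~1]{An24}.

\begin{pro} \label{pro:real}
  Let $a \geq 3$.  Let $f$ be holomorphic on $\re w > a$ and real on
  $(a,\infty)$, and suppose that $f'$ extends continuously to
  $\re w \geq a$.  Then there are real numbers
  $c_j = o(j^{a-1}/\log j)$ such that $f(w) - \sum_j c_j j^{-w}$
  extends to an entire function.
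\end{pro}

\begin{proof}
  By Arakelian's theorem~\cite{Ar64}, a function that is continuous on
  a closed half-plane and holomorphic in its interior is a uniform
  limit of entire functions.  So there is an entire function $q$ such
  that $g(w) = -f'(w) - q(w)/w^2$ satisfies
  $\lvert g(w) \rvert \leq \lvert w \rvert^{-2}$ for $\re w \geq a$.
  Replacing $q(w)$ by $(q(w) + \overline{q(\overline w)})/2$, we may
  assume that $q$ is real on~$\R$.  For $\re w > a$, Cauchy's formula
  gives
  \[
    g(w) = \frac{1}{2\pi} \int_\R \frac{g(a+\ii y)}{w-a-\ii y}\, dy
    = \int_1^\infty \gamma_0(u)\, u^{a-1-w}\, du,
  \]
  where $\gamma_0(u) = \frac{1}{2\pi} \int_\R g(a+\ii y)\, u^{\ii y}\,
  dy$.  The function $\gamma_0$ is real and continuous, and it tends
  to $0$ as $u \to \infty$ by the Riemann--Lebesgue lemma.  Put
  $\gamma(u) = \gamma_0(u) + u^{-a}(q'(0) + q(0) \log u)$; the added
  term accounts for the polar part of $q(w)/w^2$.  Then
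  $\gamma(u) \to 0$, and
  $f'(w) + \int_1^\infty \gamma(u) u^{a-1-w}\, du$ extends to an
  entire function.

  Let $\lambda$ be the measure with density
  $\gamma(u) u^{a-1}/\log u$ on $[2,\infty)$.  Then
  $f - \widehat\lambda$ extends to an entire function, because its
  derivative does.  Choose a gauge that grows so slowly that
  \[
    k(u)\, 2^{k(u)} \sup_{v \geq u/2} \lvert \gamma(v) \rvert \to 0
    \qquad \text{as $u \to \infty$,}
  \]
  and put $c_j = \lambda^*(j)$.  Since $u^{a-1}/\log u$ is increasing
  on $[2,\infty)$ and $k(j) \leq j/2$ for $j \geq 4$, the bound
  \eqref{equ:local} gives $c_j = o(j^{a-1}/\log j)$.
  Lemma~\ref{lem:sweep} completes the proof.
\end{proof}

We now pass from real multiplicities to a group.  Only the factors
$T_{j^d}$ will be used, for a fixed $d$; this keeps the multiplicities
large even when $\alpha$ is small.

\begin{pro} \label{pro:integer}
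  Let $d \in \N$, $a \geq 8$ and $r>0$.  Let $c_j$, $j \in \N$, be
  real numbers with $c_j \sim r j^{a-1}/\log j$, and let
  $y_0, y_1, y_2, \dots \in \R$.  Then there are a $2$-generated FAb
  Cartesian product $G$ of alternating groups and an entire function
  $H$, with $H(-e) = y_e$ for all integers $e \geq 0$, such that for
  $\re w > a$ the series $\zeta_G(w/d)$ converges and
  \[
    \zeta_G(w/d) = \exp \Bigl( \sum\nolimits_j c_j j^{-w} + H(w)
    \Bigr).
  \]
\end{pro}

\begin{proof}
  We use the gauge $k(u) = \lfloor \log_2 u \rfloor$ and put
  $\sigma = a-3$.  For large $j$, apply Lemma~\ref{lem:alt} with
  $n = j^d$ and exponent $\sigma/d$.  The measure
  $\nu_j = \sum_{l>n} b_{n,l}\, \delta_{l^{1/d}}$ is supported in
  $(j,\infty)$ and satisfies
  \begin{equation} \label{equ:nu}
    \lVert \nu_j \rVert_\sigma \leq j^{-7\sigma/4}, \qquad
    \zeta_{T_{j^d}}(w/d) = \exp \bigl( j^{-w} + \widehat{\nu_j}(w)
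    \bigr) \quad \text{for $\re w \geq \sigma$.}
  \end{equation}
  Note that $a-1-7\sigma/4 \leq -7/4$.  Fix an integer $J \geq 2$ so
  large that Lemma~\ref{lem:product} holds for $b=a$ and $N=J^d$, that
  \[
    \sum_{j \geq J} \bigl( j^{-\sigma} + j^{a-1-7\sigma/4} \bigr) \leq
    \frac12,
  \]
  and that \eqref{equ:nu} and $2j^{a-2} \leq c_j \leq j^{a-1}/2$ hold
  for all $j \geq J$.

  \smallskip
  \emph{Step 1: rounding.}  Let $\kappa$ be any measure supported in
  $[J,\infty)$ with $\lVert \kappa \rVert_\sigma \leq 1/2$; it will be
  specified in Step~2.  For $j \geq J$ define $\mu_j \in \Z$ and
  $\theta_j \in [0,1)$ recursively by
  \begin{equation} \label{equ:round}
    \mu_j + \theta_j = c_j + \lambda_j^*(j), \qquad \text{where} \quad
    \lambda_j = \kappa + \sum_{J \leq i<j} (\theta_i \delta_i - \mu_i
    \nu_i).
  \end{equation}
  We claim that $1 \leq \mu_j \leq j^{a-1}$.  If this holds for all
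  smaller indices, then $\lVert \lambda_j \rVert_\sigma \leq 1$ by the
  choice of~$J$.  From \eqref{equ:local} we get
  $\lvert \lambda_j^*(j) \rvert \leq j \cdot j^{\sigma} = j^{a-2}$, and
  the claim follows from the bounds on~$c_j$.

  The measure
  $\lambda = \kappa + \sum_{i \geq J} (\theta_i \delta_i - \mu_i
  \nu_i)$ satisfies $\lVert \lambda \rVert_\sigma \leq 1$ and agrees
  with $\lambda_j$ on $[1,j)$.  Hence
  $\lambda^*(j) = \lambda_j^*(j)$ for $j \geq J$, while
  $\lambda^*(j) = 0$ for $j<J$.  Let $\re w > a$.  Multiply
  \eqref{equ:round} by $j^{-w}$, sum over $j \geq J$ and apply
  Lemma~\ref{lem:sweep}.  All series converge absolutely, the terms
  $\theta_j j^{-w}$ cancel, and we obtain
  \[
    \sum_{j \geq J} \mu_j \bigl( j^{-w} + \widehat{\nu_j}(w) \bigr)
    = \sum_{j \geq 1} c_j j^{-w} + H(w),
  \]
  where
  \begin{equation} \label{equ:H}
    H(w) = \widehat\kappa(w) - R_\lambda(w) - \sum_{j<J} c_j j^{-w}.
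  \end{equation}
  Put $G = \prod_{j \geq J} (T_{j^d})^{\mu_j}$.  By
  Lemma~\ref{lem:product}, this group is FAb and $2$-generated.  By
  \eqref{equ:nu}, the product of the zeta functions of its factors
  converges at $s = w/d$ for real $w>a$.  As the coefficients are
  non-negative, the series $\zeta_G(w/d)$ converges for $\re w > a$
  and has the asserted form.

  \smallskip
  \emph{Step 2: the choice of $\kappa$.}  It remains to arrange that
  $\widehat\kappa$ extends to an entire function and that
  $H(-e)=y_e$.  We take
  \[
    \kappa = \sum_{e \geq 0} \eta_e \Bigl( \delta_{u_e} -
    \sum\nolimits_j \beta_{u_e,e}(j)\, \delta_j \Bigr), \qquad
    \text{so that} \quad \widehat\kappa = \sum_{e \geq 0} \eta_e\,
    \eps_{u_e,e},
  \]
  with real numbers $\eta_e$ and integers
  $u_e \geq \max\{J,2^{e+1}\}$ subject to
  \begin{equation} \label{equ:far}
    \lvert \eta_e \rvert\, 2^e u_e^{-\sigma} \leq 2^{-e-2}, \qquad
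    \lvert \eta_e \rvert\, (2e)^e u_e^{-1} \leq 2^{-e}.
  \end{equation}
  The first condition gives $\lVert \kappa \rVert_\sigma \leq 1/2$.
  By Lemma~\ref{lem:interpolate}(iii), the second gives
  $\lvert \eta_e \eps_{u_e,e}(w) \rvert \leq 2^{-e}$ for
  $\lvert w \rvert \leq e-1$.  Thus the series for $\widehat\kappa$
  converges locally uniformly on $\C$, and $H$ is entire.  By
  Lemma~\ref{lem:interpolate}(i) and~(ii),
  \begin{align*}
    \widehat\kappa(-e) & = (-1)^e e!\, \eta_e + \sum_{i<e} \eta_i\,
    \eps_{u_i,i}(-e), \\
    R_\lambda(-e) & = \int_{[1,2^{e+1})} \eps_{u,k(u)}(-e)\,
    d\lambda(u).
  \end{align*}
  The recursion \eqref{equ:round} shows that the restriction of
  $\lambda$ to $[1,2^{e+1})$ is determined by the restriction of
  $\kappa$ to the same interval, hence by the pairs $(\eta_i,u_i)$
  with $i<e$.  So \eqref{equ:H} expresses $H(-e)$ as
  $(-1)^e e!\, \eta_e$ plus a real number that depends only on these
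  pairs.  For $e = 0,1,2,\dots$ in turn, we can therefore first choose
  $\eta_e$ so that $H(-e) = y_e$, and then choose $u_e$ so large that
  \eqref{equ:far} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose $d \in \N$ with $a = d\alpha \geq 8$, and let $r$ be the
  order of the pole of $\varphi$ at~$\alpha$.  The function
  $(w-a)^r \varphi(w/d)$ has no zeros or poles in $\re w \geq a$ and
  is positive on $(a,\infty)$.  Hence it has a logarithm $f$ that
  satisfies the hypotheses of Proposition~\ref{pro:real}, and
  $L(w) = f(w) - r\log(w-a)$ is a logarithm of $\varphi(w/d)$ on
  $\re w > a$.  Moreover,
  \[
    \log(w-a) + \sum_{j \geq 2} \frac{j^{a-1}}{\log j}\, j^{-w}
  \]
  extends to an entire function, because its derivative is
  $(w-a)^{-1} + 1 - \zeta(w-a+1)$.  Together with
  Proposition~\ref{pro:real}, this yields real numbers
  $c_j \sim r j^{a-1}/\log j$ such that
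  $H_0(w) = \sum_j c_j j^{-w} - L(w)$ extends to an entire function.
  This function is real on $(a,\infty)$, and hence on~$\R$.

  Proposition~\ref{pro:integer} now provides a group $G$ and an entire
  function $H$ such that $\zeta_G(s)$ converges for $\re s > \alpha$
  and equals $\varphi(s) \exp(h(s))$, where $h(s) = H_0(ds) + H(ds)$.
  We are free to choose the real numbers $H(-de)$, and thus the values
  $h(-e)$, for all integers $e \geq 0$.  The pole at $\alpha$ shows
  that $G$ is infinite and that the abscissa of convergence is
  exactly~$\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  For (ii), Weierstrass products give a meromorphic function $\psi$
  that has the prescribed divisor and is real on~$\R$.  Changing its
  sign if necessary, we have $\psi>0$ on $[\alpha,\infty)$.  Apply
  Theorem~\ref{thm:main} to $\varphi(s) = \psi(s)/(s-\alpha)$.

  For (i), let $v_0, v_1, v_2, \dots$ be the prescribed values.  We
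  take an entire function $\psi$ as above whose zeros are real and
  simple, and are chosen for $e = 0,1,2,\dots$ in turn.  If $v_e=0$,
  we place a zero at~$-e$.  If $v_e \neq 0$, then the sign of
  $\varphi(-e)$ is determined by the number of zeros to the right of
  $-e$; we make it agree with the sign of $v_e$ by placing a zero at
  $-e + \frac12 \min\{1,\alpha\}$ if necessary.  Now apply
  Theorem~\ref{thm:main} with $h(-e) = \log(v_e/\varphi(-e))$ whenever
  $v_e \neq 0$.
\end{proof}

\section{Open questions} \label{sec:open}

Two gaps remain between Theorem~\ref{thm:pro-p} and the
counterexamples.

The first is analytic.  Borel's criterion needs a whole disc, so our
proof of Theorem~\ref{thm:pro-p} says nothing about a continuation
that reaches $-2$ only through a narrow region.

\begin{que}
  Let $G$ be an infinite virtually pro-$p$ group with polynomial
  representation growth.  Suppose that $\zeta_G(s)$ extends
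  meromorphically to some connected open set that contains a right
  half-plane and the point~$-2$.  Must the extension vanish at~$-2$?
\end{que}

The second is structural.  Our counterexamples involve all primes and
infinitely many non-abelian simple groups, whereas
Theorem~\ref{thm:pro-p} concerns groups that are governed by a single
prime.

\begin{que}
  Let $G$ be an infinite profinite group with polynomial
  representation growth such that $\zeta_G(s)$ is meromorphic on~$\C$.
  Does $\zeta_G(-2)=0$ hold if $G$ is prosoluble, or if only finitely
  many primes divide the order of~$G$?
\end{que}

\end{document}
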